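# A short proof of the Bobkov–Nayar–Tetali inequality for restricted measures, and its best constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobkov, Nayar and Tetali proved that restricting a probability measure to a set of measure $p$ multiplies its subgaussian constant by at most $c\log(e/p)$. We prove this in a few lines, with the factor $4\log(2/p)$, by applying Jensen's inequality to the hyperbolic cosine. A separate argument shows that the best constant is $c=2$.

## 1. Introduction

Let $(M,d,\mu)$ be a metric probability space. Its *subgaussian constant* $\sigma^2(\mu)\in[0,\infty]$ is the infimum of all $\sigma^2$ such that every 1-Lipschitz function $u:M\to\mathbb R$ is integrable and satisfies

$$
\int e^{t\left(u-\int u\,d\mu\right)}\,d\mu\le e^{\sigma^2t^2/2}\qquad\text{for all }t\in\mathbb R .
$$

Throughout, $A\subset M$ is a measurable set with $p=\mu(A)>0$, and $\mu_A=\mu(\,\cdot\cap A)/p$. **The symbol $\mathbb E$ denotes expectation under $\mu_A$.**

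The main theorem of Bobkov, Nayar and Tetali [3, Theorem 1.1] states that, for an absolute constant $c$,

$$
\sigma^2(\mu_A)\le c\,\log(e/p)\,\sigma^2(\mu). \tag{1}
$$

### Previous proofs

The proof in [3] converts the Laplace transform bound into a bound on the Orlicz norm $\psi_2$, and then into bounds on all moments. It restricts the moments to $A$ and converts back. Means are handled on the product space $M\times M$. The arXiv version obtains $c=3\cdot2^{12}e^2\approx 90797$, and its examples show that $c\ge1$ is necessary.

I know of no other published proof of (1). However, standard tools give two shortcuts, which I treat as known. Both first deduce from $\int e^{tf}d\mu\le e^{t^2/2}$, by Gaussian integration, that

$$
\mathbb E e^{\alpha f^2}\le p^{-1}(1-2\alpha)^{-1/2},\qquad 0<\alpha<\tfrac12 .
$$

* Jensen's inequality then bounds the $\psi_2$-norm of $f$ under $\mu_A$ without using moments. One must still centre $f$ and convert the $\psi_2$ bound back into a Laplace transform bound, treating small and large $t$ separately [10, Proposition 2.5.2 and Lemma 2.6.8].
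* Alternatively, one can apply the weighted Pinsker inequality of Bolley and Villani [4], which refines a criterion of Djellout, Guillin and Wu [6], followed by the duality of Bobkov and Götze [2]. This gives $c\approx4.5$, and a factor $(2+o(1))\log(1/p)$ as $p\to0$. The main work then lies in the theorem of [4].

A related recent lemma [7, Section 3.1] shows that a centred variable with Laplace transform at most $Ke^{t^2/2}$ has variance proxy at most $2eK$. In our setting $K$ plays the role of $1/p$, and (1) requires logarithmic dependence on it.

### What is new

The main contribution is a direct proof of (1), in the following form.

**Theorem 1.** $\ \sigma^2(\mu_A)\le 4\log(2/p)\,\sigma^2(\mu)$.

The proofs of (1) described above all leave the Laplace transform for a square-exponential moment and then return. Ours makes neither conversion. It uses no Orlicz norm, moment or tail estimate, Gaussian integral, entropy or product space, and the only theorem it invokes is Jensen's inequality.

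The idea is as follows. Restriction multiplies the Laplace transform by at most $1/p$, which is harmless at $t=a\approx\sqrt{2\log(1/p)}$. Passing from $a$ to a smaller $t$ by Jensen's inequality for exponentials gives the bound $e^{at}$, which is too weak near $t=0$. The same step for hyperbolic cosines gives $\cosh(at)\le e^{a^2t^2/2}$, which is what we need.

As a complement, we determine the best constant, which to my knowledge is also new.

**Theorem 2.** Inequality (1) holds with $c=2$, and with no smaller absolute constant.

Section 2 proves Theorem 1 and is independent of the rest of the paper. Section 3 proves Theorem 2.

## 2. The short proof

**Proof of Theorem 1.** We may assume $\sigma^2(\mu)<\infty$. Let $u$ be 1-Lipschitz, let $\sigma>\sigma(\mu)$, and put

$$
f=\frac{u-\int u\,d\mu}{\sigma},\qquad a=\sqrt{2\log(2/p)}>1 .
$$

Since $\mu_A\le\mu/p$,

$$
\mathbb E e^{tf}\le e^{t^2/2}/p\qquad(t\in\mathbb R). \tag{2}
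$$

We claim that

$$
\mathbb E\cosh(tf)\le e^{a^2t^2/2}\qquad(t\in\mathbb R). \tag{3}
$$

For $|t|\ge1$ this follows from (2), because $e^{t^2/2}/p\le(2/p)^{t^2}=e^{a^2t^2/2}$.

By evenness, it remains to treat $0<t<1$. Define $F$ on $[1,\infty)$ by $F(\cosh ax)=\cosh tx$. This function is increasing and concave. Indeed,

$$
F'(\cosh ax)=\frac{t\sinh tx}{a\sinh ax}\qquad(x>0)
$$

is positive, and its logarithmic derivative in $x$ is $t\coth tx-a\coth ax\le0$, since $y\coth y$ increases on $(0,\infty)$. By (2) and the choice of $a$, we have $\mathbb E\cosh(af)\le\frac12e^{a^2}\le\cosh(a^2)$. Jensen's inequality now gives

$$
\mathbb E\cosh(tf)\le F\big(\mathbb E\cosh(af)\big)\le F\big(\cosh(a^2)\big)=\cosh(at)\le e^{a^2t^2/2},
$$

which proves (3).

Finally, by Jensen's inequality, the inequality $xy\le\big(\frac{x+y}2\big)^2$, and (3),

$$
\mathbb E e^{t(f-\mathbb Ef)}\le \mathbb E e^{tf}\;\mathbb E e^{-tf}\le\big(\mathbb E\cosh(tf)\big)^2\le e^{a^2t^2}\qquad(t\in\mathbb R).
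$$

Thus $\sigma^2(\mu_A)\le2a^2\sigma^2=4\log(2/p)\,\sigma^2$. Let $\sigma\downarrow\sigma(\mu)$. $\qquad\blacksquare$

### Remarks

**Functions defined only on $A$.** The bound is unchanged if $\mu_A$ is regarded as a measure on $(A,d)$. As in [3], a 1-Lipschitz function $u$ on $A$ has the 1-Lipschitz extension $x\mapsto\inf_{y\in A}\{u(y)+d(x,y)\}$ to $M$ (McShane [9]).

**Other classes of functions.** The Lipschitz property was used only to obtain (2). The proof therefore also gives the version in [3] for an arbitrary class of functions, such as convex Lipschitz functions. It applies equally to any probability measure $\nu\le\mu/p$ in place of $\mu_A$. The same is true of the upper bound in Theorem 2.

**The spectral gap version.** The hyperbolic cosine also gives the companion result [3, Theorem 1.3]. Suppose $\mu$ satisfies a Poincaré inequality with spectral gap $\lambda_1>0$. We use the same input as [3], the bound of Aida and Stroock [1]: every 1-Lipschitz $u$ with $\mu$-mean zero satisfies $\int e^{\sqrt{\lambda_1}u}\,d\mu\le2$. Since $y\mapsto\cosh\sqrt y$ is convex on $[0,\infty)$,

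$$
\cosh\sqrt{\lambda_1\mathbb Eu^2}\le\mathbb E\cosh\big(\sqrt{\lambda_1}\,u\big)\le 2/p .
$$

Hence $\operatorname{Var}_{\mu_A}(u)\le\lambda_1^{-1}\log^2(4/p)$.

## 3. The best constant

This section uses the entropy method of Marton [8] and Bobkov and Götze [2], in the spirit of [4]. The additional ingredient is the lemma below.

A *density* is a function $h\ge0$ with $\mathbb Eh=1$. Its entropy is $H(h)=\mathbb E[h\log h]$, with $0\log0=0$. If $h$ is not almost surely equal to $1$, write

$$
h-1=\delta\,(g_+-g_-),\qquad \delta=\tfrac12\mathbb E|h-1|\in(0,1),\qquad g_\pm=\frac{(h-1)_\pm}{\delta}. \tag{4}
$$

The functions $g_\pm$ are densities with $g_+g_-=0$. Pinsker's inequality [5, Theorem 4.19] states that

$$
2\delta^2\le H(h). \tag{5}
$$

**Lemma.** In the notation (4), $\ \delta^2\big(H(g_+)+H(g_-)\big)\le H(h)$.

**Proof.** Let $\varphi(x)=(1+x)\log(1+x)-x$ for $x\ge-1$, and put $\kappa=\varphi(-\delta)$. Then

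$$
H(h)=\mathbb E\varphi(h-1)=\mathbb E\varphi(\delta g_+)+\mathbb E\varphi(-\delta g_-).
$$

*The positive part.* For $y>0$, concavity of the logarithm gives

$$
\log(1+\delta y)\ge\delta\log y+(1-\delta)\log\frac1{1-\delta}.
$$

Integrating over $0<y<x$ and multiplying by $\delta$, we get $\varphi(\delta x)\ge\delta^2x\log x-\delta\kappa x$ for all $x\ge0$. Therefore

$$
\mathbb E\varphi(\delta g_+)\ge\delta^2H(g_+)-\delta\kappa. \tag{6}
$$

*The negative part.* Put $S=\mathbb Eg_-^2$. Since $g_-$ is a density bounded by $1/\delta$, we have $1\le S\le1/\delta$. Jensen's inequality for the measure $g_-\,d\mu_A$, followed by $y\le\sinh y$ for $y\ge0$, gives

$$
H(g_-)\le\log S\le\tfrac12\,(S-1/S)\le\tfrac12\,(S-\delta).
$$

Thus $\mathbb Eg_-^2\ge2H(g_-)+\delta$. For $k\ge3$ we use $\mathbb Eg_-^k\ge1\ge\delta$. Since $\varphi(-x)=\sum_{k\ge2}\frac{x^k}{k(k-1)}$ on $[0,1]$,

$$
\mathbb E\varphi(-\delta g_-)=\sum_{k\ge2}\frac{\delta^k\,\mathbb Eg_-^k}{k(k-1)}
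\ge\delta^2H(g_-)+\delta\sum_{k\ge2}\frac{\delta^k}{k(k-1)}
=\delta^2H(g_-)+\delta\kappa. \tag{7}
$$

Adding (6) and (7) proves the lemma. $\qquad\blacksquare$

**Proof of Theorem 2.** *Upper bound.* Take $f$ as in Section 2 and put $L=\log(1/p)$. It suffices to prove that

$$
\log\mathbb Ee^{t(f-\mathbb Ef)}\le(1+L)\,t^2\qquad(t\in\mathbb R). \tag{8}
$$

Fix $t$ and let $h=e^{tf}/\mathbb Ee^{tf}$. If $h=1$ almost surely, the left side of (8) is zero. Otherwise decompose $h$ as in (4). All expectations below are finite, by (2).

For $g\in\{g_+,g_-\}$ and $s\in\mathbb R$, Jensen's inequality and (2) give

$$
s\,\mathbb E[gf]-H(g)=\mathbb E\Big[g\log\frac{e^{sf}}g\,;\ g>0\Big]\le\log\mathbb Ee^{sf}\le L+\frac{s^2}2 .
$$

Taking $s=\mathbb E[gf]$ yields $(\mathbb E[gf])^2\le2\,(L+H(g))$. Now let

$$
\Delta=\mathbb E[(h-1)f]=\delta\,\big(\mathbb E[g_+f]-\mathbb E[g_-f]\big).
$$

By $(x-y)^2\le2x^2+2y^2$, and then by (5) and the lemma,

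$$
\Delta^2\le4\delta^2\big(2L+H(g_+)+H(g_-)\big)\le4\,(1+L)\,H(h).
$$

Since $H(h)=t\,\mathbb E[hf]-\log\mathbb Ee^{tf}$, we conclude that

$$
\log\mathbb Ee^{t(f-\mathbb Ef)}=t\Delta-H(h)\le t\Delta-\frac{\Delta^2}{4(1+L)}\le(1+L)\,t^2 .
$$

This is (8).

*Lower bound.* We use a one-dimensional version of the Gaussian example in [3]. Let $\gamma$ be the standard Gaussian measure on $\mathbb R$, for which $\sigma^2(\gamma)=1$ (see [5, Theorem 5.5]). Let $A=\{|x|\ge R\}$. The subgaussian constant dominates the variance of every 1-Lipschitz function, so

$$
\sigma^2(\gamma_A)\ge\operatorname{Var}_{\gamma_A}(x)\ge R^2 .
$$

On the other hand, $\gamma(A)\ge(2\pi)^{-1/2}e^{-(R+1)^2/2}$, so $\log(e/\gamma(A))\le R^2/2+O(R)$. Letting $R\to\infty$ in (1) forces $c\ge2$. $\qquad\blacksquare$
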